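\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bbm,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Kl}{\mathbf{Kl}}
\newcommand{\ann}{\mathrm{ann}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\lot}{\otimes^{\mathsf{L}}}

\begin{document}

\title[Algebra $1$-morphisms without abelianization]{Transitive $2$-representations via algebra $1$-morphisms, without abelianization}
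\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any weakly fiat $2$-category $\cC$, we show that the algebra $1$-morphism in the abelianization of $\cC$ which describes a transitive $2$-representation is a quotient of an algebra $1$-morphism in $\cC$ itself. This answers a question of Mackaay, Mazorchuk, Miemietz and Tubbenhauer. The main step is that an algebra in any quotient of a rigid finitary monoidal category can be lifted after a nilpotent thickening. We also show, over every algebraically closed field, that the thickening cannot be avoided.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ostrik \cite{Os} described module categories over a fusion category in terms of algebra objects. Mackaay, Mazorchuk, Miemietz and Tubbenhauer carried this description over to the finitary $2$-representation theory of \cite{MM1,MM5}. Let $\bM$ be a transitive $2$-representation of a fiat $2$-category $\cC$, and let $N$ be a non-zero object of $\bM$. Their main result \cite[Theorem 4.7 and Corollary 4.8]{MMMT} identifies $\bM$ with the projective modules over an algebra $1$-morphism $A_N$. In general, $A_N$ lives only in the abelianization $\overline{\cC}$, where adjoints need not exist. In \cite[Remark 4.11]{MMMT} they ask whether $A_N$ is always a quotient of an algebra $1$-morphism in $\cC$.

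The closest later result is due to the same authors and Zhang \cite[Theorem 4.19]{MMMTZ}: if $\cC$ is $\J$-simple, where $\J$ is the apex of $\bM$, then $A_N$ belongs to $\cC$. For simple transitive $\bM$, this trades the abelianization of $\cC$ for a quotient of $\cC$. It does not produce an algebra in $\cC$ unless $\cC$ acts faithfully. Other work weakens the finiteness or rigidity assumptions \cite{SZ,MMV}, or studies simple algebras and Morita theory in the abelian setting \cite{CSZ,DS}. To our knowledge, the question has remained open.

In this paper we answer it affirmatively, for all weakly fiat $2$-categories, all transitive $2$-representations and all characteristics. We prove that \emph{there is an algebra $1$-morphism $B$ in $\cC$ with an epimorphism of algebras $B\to A_N$}, see Theorem \ref{thm:main}. If $\cC$ is pivotal, then $B$ can be chosen to be Frobenius. Thus every transitive $2$-representation is a quotient of the $2$-representation on free $B$-modules, whose definition uses neither an abelianization nor a quotient of $\cC$.

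We deduce this from a statement about monoidal categories, Theorem \ref{thm:lift}: \emph{for any tensor ideal $\fJ$ in a rigid finitary category $\C$, every algebra in $\C/\fJ$ has a nilpotent extension which lifts to $\C$}. One would like to lift the algebra itself. This is impossible in general, even for a separable algebra in characteristic zero, see Theorem \ref{thm:sharp}. The obstruction in that case comes from the group of points of an elliptic curve.

The free algebra on a lift of the underlying object is an infinite direct sum, so the whole difficulty is finiteness. We truncate a dg version of the free algebra by a high power of an ideal. This gives a finite dg algebra with unwanted cohomology in positive degrees. We show that this cohomology is controlled by a power of the ideal which \emph{does not depend on the truncation}. It can therefore be cancelled by a square-zero extension.

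\begin{remark}
Several ingredients are borrowed. Adic truncations of free algebras are a basic tool in \cite{CQ}, and our tower of truncations is an Adams tower as in \cite{Ma}. We use the ghost lemma \cite{Ch} and the trick with $Z\oplus Z[1]$ from \cite{Th}. The cancellation step was suggested by Wall's finiteness obstruction and Efimov's dg version of it \cite{Ef}. The last example was suggested by the relation between tubular algebras and elliptic curves \cite{GL}.
\end{remark}

Section \ref{s2} collects preliminaries. Section \ref{s3} introduces the truncations and proves the uniform bound. Section \ref{s4} proves the lifting theorem, and Section \ref{s5} applies it to $2$-representations. Section \ref{s6} contains the counterexamples and some remarks.

\section{Some recollections}\label{s2}

\subsection{Conventions}

We work over an algebraically closed field $\kk$ and use the terminology of \cite[Section 2]{MMMT} for $2$-categories. Monoidal categories are tacitly strictified, and complexes are cohomological.

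A \emph{rigid finitary category} $\C$ is a finitary $\kk$-linear category with a bilinear monoidal structure in which every object has both duals. The endomorphism categories $\cC(\mathtt{i},\mathtt{i})$ of a weakly fiat $2$-category are examples, as are the quotients $\C/\fJ$ by tensor ideals. An ideal in a finitary category which contains no identity of a non-zero object lies in the radical, and hence is nilpotent.

\subsection{Presheaves}

Let $\A$ be the category of $\kk$-linear functors from $\C^{\mathrm{op}}$ to vector spaces. Its finite dimensional objects form the projective abelianization $\overline{\C}$, and the projective ones among them form $\C$. Day convolution extends $\ot$ to $\A$. For $X\in\C$ and $Y\in\A$, we have
\begin{equation}\label{eq:day}
(Y\ot X)(Z)\cong Y(Z\ot X'),
\end{equation}
where $X'$ is a dual of $X$, and similarly for $X\ot Y$. Hence tensoring with a projective object is exact. Tensor products of projective objects are projective.

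For $V\in\C$, we write $V\ot V^\vee$ for the internal endomorphism algebra of $V$. Algebra maps into it correspond to left module structures on $V$.

\subsection{The algebra of a $2$-representation}

Let $\cC$ be weakly fiat, $\bM$ a transitive $2$-representation and $0\neq N\in\bM(\mathtt{i})$. The algebra $1$-morphism $A_N$ is the presheaf
\[
A_N(\mathrm{F})=\Hom_{\bM(\mathtt{i})}(\mathrm{F}N,N),\qquad \mathrm{F}\in\cC(\mathtt{i},\mathtt{i}),
\]
with product $f\cdot g=f\circ\mathrm{F}(g)$. By adjunction, $\Hom(\mathrm{F},\mathrm{G}A_N)\cong\Hom(\mathrm{F}N,\mathrm{G}N)$. This identifies $\bM$ with $\mathrm{proj}_{\overline{\cC}}(A_N)$, see \cite[Section 4]{MMMT} and \cite[Section 4]{MMMTZ}.

Recall that $\cC$ is \emph{$\J$-simple} if every non-zero $2$-ideal contains the identities of all $1$-morphisms in the two-sided cell $\J$. We use the following result, transported from the injective to the projective abelianization by adjunction.

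\begin{theorem}[{\cite[Theorem 4.19]{MMMTZ}}]\label{thm:known}
If $\cC$ is weakly fiat and $\J$-simple, and $\bM$ is transitive with apex $\J$, then $A_N$ belongs to $\cC$.
\end{theorem}

The next lemma is well known. We write $\ann(\bM)$ for the annihilator of $\bM$.

\begin{lemma}\label{lem:simple}
If $\bM$ is simple transitive with apex $\J$, then $\cC/\ann(\bM)$ is $\J$-simple and has no non-zero nilpotent $2$-ideal. In particular, $A_N$ belongs to $\cC/\ann(\bM)$.
\end{lemma}

\begin{proof}
Let $\mathfrak{K}\neq0$ be a $2$-ideal of $\cC/\ann(\bM)$. It generates a non-zero ideal of $\bM$, hence all of $\bM$. By adjunction, this ideal is spanned by the morphisms $\gamma_Y\circ h$, with $\gamma\colon\mathrm{K}\to\one$ in $\mathfrak{K}$ and $h\colon X\to\mathrm{K}Y$. By naturality of $\gamma$, its $r$-th power lies in the ideal generated by $\mathfrak{K}^r$. So $\mathfrak{K}$ is not nilpotent, and it contains $\id_{\mathrm{F}}$ for some indecomposable $\mathrm{F}$ which does not annihilate $\bM$. Since $\mathrm{F}\leq_J\J$, the claim follows.
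\end{proof}

\section{Truncations of tensor algebras}\label{s3}

In this section and the next, $\C$ is a rigid finitary category.

\subsection{Powers of an ideal}

Let $X$ be a bounded complex over $\C$ in non-negative degrees, and let $R=\bigoplus_{j\geq0}X^{\ot j}$ be its tensor algebra, a dg algebra in $\A$. Every left dg $R$-module $Y$ has the standard resolution
\begin{equation}\label{eq:std}
0\to R\ot X\ot Y\to R\ot Y\to Y\to0,
\end{equation}
which splits as a sequence of complexes over $\A$.

\begin{lemma}\label{lem:powers}
Let $R\to S$ be an epimorphism of dg algebras with kernel $I$, where $S\in\C$ is in degree $0$. Let $a,b\geq1$.
\begin{enumerate}[$($i$)$]
\item In the homotopy category of left dg $R$-modules, $I^a$ lies in the triangulated subcategory generated by the $R\ot W$ with $W\in\C$. The same holds on the right. Multiplication gives $I^a\ot_RI^b\cong I^{a+b}$.
\item The dg algebra $R/I^a$ is a bounded complex over $\C$ in non-negative degrees.
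\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the pullback of $R\to S\leftarrow R\ot S$. By \eqref{eq:std}, there are exact sequences
\[
0\to R\ot X\ot S\to Y\to R\to0,\qquad 0\to I\to Y\to R\ot S\to0.
\]
Both split as sequences of graded modules. So $I$ lies in the stated subcategory, and it is a graded summand of $R\ot(\one\oplus X\ot S)$. The same holds on the right. In particular, $I$ is flat as a graded module, so that $I^a\cong I\ot_R\dots\ot_RI$. Claim (i) follows by induction, which also shows that $I^a$ is a graded summand of $R\ot W$ for a bounded graded object $W$ over $\C$. Then $I^a/I^{a+1}=S\ot_RI^a$ is a graded summand of $S\ot W$, which gives (ii).
\end{proof}

\subsection{A tower of finite dg algebras}\label{s3.2}

Fix $V,P\in\C$, put $S=V\ot V^\vee$, and fix a morphism $P\to S$. Let $T$ be the tensor algebra of $P$. Then we have an algebra map $T\to S$, and $V$ is a left $T$-module. Schanuel's lemma and \eqref{eq:std} show, for $G,Y\in\C$, that
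\begin{equation}\label{eq:schanuel}
\begin{gathered}
\text{the kernel of an epimorphism of $T$-modules $T\ot G\to Y$}\\
\text{is a direct summand of $T\ot(G\oplus P\ot Y)$.}
\end{gathered}
\end{equation}

Let $U$ be the contractible complex $S\xrightarrow{\id}S$ in degrees $0$ and $1$, and let $R$ be the tensor algebra of $P\oplus U$. Extend $T\to S$ to an epimorphism of dg algebras $R\to S$, using the identity on $U^0$ and zero on $U^1$. Let $I$ be its kernel and put
\[
B_n=R/I^n.
\]
Lemma \ref{lem:powers} applies to these dg algebras, and $B_1=S$.

As a complex of $T$-bimodules, $R$ is the direct sum of $T$ and a contractible complex. Hence restriction identifies the derived categories of left dg modules, and of dg bimodules, over $R$ with those over $T$. This is compatible with the derived tensor product $\lot$ over $R$, respectively $T$. We denote these categories by $\D_\ell$ (left modules) and $\D$ (bimodules). They carry the standard $t$-structures, and $\D^{\leq0}$ is closed under $\lot$. We shall use the following fact, here and in $D(\A)$:
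\begin{equation}\label{eq:t}
\begin{gathered}
\text{if $Y'\to Y\to Y''$ is a triangle with $Y'\in\D^{\leq0}$, and $Q\in\D^{\geq1}$,}\\
\text{then $\Hom(Y'',Q)\to\Hom(Y,Q)$ is injective.}
\end{gathered}
\end{equation}

Put $Q_n=\tau^{\geq1}I^n$. The triangle $I^n\to T\to B_n$ shows that the total cohomology of $Q_n$ is finite dimensional. We call the tower $(B_n)$ \emph{uniform} if there is $c\geq1$ such that
\begin{equation}\label{eq:uniform}
I^{n+c}\to I^n\to Q_n\quad\text{is zero, for all $n\geq1$},
\end{equation}
in the derived category $D(\A)$.

\begin{lemma}\label{lem:ghost}
If the tower is uniform, then, after replacing $c$ by $3c$, condition \eqref{eq:uniform} holds in $\D$.
\end{lemma}

\begin{proof}
By \eqref{eq:t}, the maps $Q_{n+c}\to Q_n$ vanish in $D(\A)$. Applying \eqref{eq:std} on both sides, every complex of $T$-bimodules has a three-term resolution by complexes $T\ot Y\ot T$, with $Y$ a complex over $\A$. By adjunction, a map out of $T\ot Y\ot T$ is zero in $\D$ as soon as it is zero in $D(\A)$. The ghost lemma now shows that a composite of three maps in $\D$, each of which vanishes in $D(\A)$, is zero. Thus $Q_{n+3c}\to Q_n$ is zero in $\D$.
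\end{proof}

\subsection{The tower attached to an algebra in a quotient}\label{s3.3}

Let $\fJ$ be a tensor ideal of $\C$ and $A$ an algebra in $\C/\fJ$. A bar will denote reduction modulo $\fJ$, which is a monoidal functor on the projective objects of $\A$. We consider two cases.
\begin{itemize}
\item[(N)] The ideal $\fJ$ is nilpotent.
\item[(O)] The ideal $\fJ$ consists of the morphisms which factor through a full subcategory $\mathcal{O}$, closed under sums, summands and tensoring on either side with objects of $\C$. We allow $\mathcal{O}=0$.
\end{itemize}
Note that $\mathcal{O}$ is closed under duals, since $G^\vee$ is a summand of $G^\vee\ot G\ot G^\vee$.

Choose $V\in\C$ with $\bar V=A$, such that no non-zero summand of $V$ vanishes modulo $\fJ$. Lift the unit of $A$ to $\eta\colon\one\to V$. Lift the regular representation $\lambda\colon A\to\bar S$ to a morphism $V\to S$. In case (N), put $P=V$. In case (O), put $P=V\oplus G_0$, where $G_0\to S$ is a morphism with $G_0\in\mathcal{O}$ through which all morphisms from $\mathcal{O}$ to $S$ factor. It exists because $\C$ is finitary.

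In both cases, $\bar T\to\bar S$ factors as
\begin{equation}\label{eq:factor}
\bar T\longrightarrow A\overset{\lambda}{\longrightarrow}\bar S,
\end{equation}
where the first map is split epic and $\lambda$ is split monic. Evaluation at $\eta$ is a map of left $T$-modules $S\to V$, whose reduction is a retraction of $\lambda$. The composite $V\subset T\to S\to V$ is the identity modulo $\fJ$, hence invertible. So $T\to V$ is an epimorphism.

\begin{lemma}\label{lem:split}
In case $\mathrm{(O)}$, let $\mathcal{N}\subset\D_\ell$ be the thick subcategory generated by the $T\ot G$ with $G\in\mathcal{O}$. Then, in $\D_\ell/\mathcal{N}$, each inclusion $I^{n+1}\to I^n$ factors through $T\ot W$ for some $W\in\C$.
\end{lemma}

\begin{proof}
Let $K$ be the kernel of $T\to V$. The fibre of $S\to V$ has the form $V\ot Y_0$, with $Y_0$ a two-term complex over $\C$. Since $I$ is the fibre of $T\to S$, there is a triangle
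\[
I\overset{\alpha}{\longrightarrow}K\longrightarrow V\ot Y_0\longrightarrow I[1].
\]
We first show that $\alpha$ is split epic modulo $\mathcal{N}$. By \eqref{eq:schanuel}, there are module maps $i\colon K\to T\ot W$ and $p\colon T\ot W\to K$ with $W\in\C$ and $pi=\id$. Let $w\colon W\to K\subset T$ be the restriction of $p$. By \eqref{eq:factor}, the composite $W\to T\to S$ lies in $\fJ$. By the choice of $G_0$, it is also the composite with $T\to S$ of some $w'\colon W\to T$ which factors through $G_0$.

Now $w-w'$ lands in $\ker(T\to S)\subset K$, so $w'$ lands in $K$. As $K$ is a summand of $T$ in $\A$, the morphism $w'\colon W\to K$ still factors through $G_0$. Its $T$-linear extension $p'$ therefore factors through $T\ot G_0$. The map $(p-p')i$ lands in $\ker(T\to S)=H^0(I)$ and defines $\beta\colon K\to I$ with $\alpha\beta=\id-p'i$. This is the identity modulo $\mathcal{N}$, so
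\begin{equation}\label{eq:Isplit}
I\cong K\oplus(V\ot Y_0)[-1]\qquad\text{in }\D_\ell/\mathcal{N}.
\end{equation}

The functors ${}_-\ot W$ and, by Lemma \ref{lem:powers}, $I\lot{}_-$ preserve $\mathcal{N}$, so they act on the quotient. Let $\mu\colon I\lot{}_-\to\mathrm{Id}$ be induced by $I\to T$. Let $\mathcal{S}$ be the class of retracts, in $\D_\ell/\mathcal{N}$, of objects
\[
(T\ot W)\oplus(V\ot Y),\qquad W\in\C,\quad Y\text{ a bounded complex over }\C.
\]
By \eqref{eq:Isplit}, $\mathcal{S}$ contains $I$ and all $I\ot W$. In the triangle $I\lot V\to V\to S\lot V$, the second map is split by the action of $S$. Hence $\mu_V=0$, and $(I\lot V)[1]$ is a retract of
\[
S\lot V\cong V\ot\big(V^\vee\ot P\ot V\to V^\vee\ot V\big).
\]
It follows that $I\lot{}_-$ preserves $\mathcal{S}$, so $I^n\in\mathcal{S}$ for all $n$. It also follows that $\mu$ vanishes on all $V\ot Y$. By naturality, $\mu_{I^n}\colon I^{n+1}\to I^n$ factors through some $T\ot W$.
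\end{proof}

\begin{proposition}\label{prop:uniform}
In both cases $\mathrm{(O)}$ and $\mathrm{(N)}$, the tower is uniform.
\end{proposition}

\begin{proof}
Consider case (O), and let $G\in\mathcal{O}$. By \eqref{eq:day} and the choice of $G_0$, the map $T\ot G\to S\ot G$ is an epimorphism. By \eqref{eq:schanuel}, $I\ot G$ is then a retract in $\D_\ell$ of $T\ot G_1$ for some $G_1\in\mathcal{O}$. By induction, the same holds for $I^n\ot G\cong I^{n-1}\lot(I\ot G)$. Thus $H^j(I^n)\ot G=0$ for $j\geq1$.

By \eqref{eq:day}, the cohomology of $Q_n$ vanishes on $\mathcal{O}$. This means that $\Hom(\mathcal{N},Q_n)=0$, so morphisms into $Q_n$ are the same in $\D_\ell$ and in $\D_\ell/\mathcal{N}$. Since $\Hom(T\ot W,Q_n)=H^0(Q_n)(W)=0$, Lemma \ref{lem:split} gives \eqref{eq:uniform} with $c=1$.

Now consider case (N), with $\fJ^c=0$. The complex $I^n$ has projective terms and is homotopy equivalent to the bounded complex $T\to B_n$. Its reduction is the corresponding complex for $\C/\fJ$. Apply Lemma \ref{lem:split} to $\C/\fJ$ with $\mathcal{O}=0$. It shows that the reduction of $I^{n+1}\to I^n$ is homotopic to a chain map which factors through degree $0$. Lift the homotopy. Then $I^{n+1}\to I^n$ is homotopic to a chain map whose components in positive degrees vanish modulo $\fJ$. A composite of $c$ such maps is zero in positive degrees, so it factors through $\tau^{\leq0}$ of its target.
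\end{proof}

\section{Lifting algebras}\label{s4}

We keep the notation of Section \ref{s3.2}.

\subsection{Bimodules annihilated by a fixed power}

For $e\geq1$, consider the dg $B_e$-bimodules whose underlying complexes are bounded above and have terms in $\C$. Let $\T_e$ be their homotopy category modulo the acyclic ones. There are triangulated functors $\T_e\to\T_{e'}\to\D$ for $e\leq e'$.

\begin{lemma}\label{lem:strict}
Let $X$ and $Y$ be objects of $\T_e$. Every morphism $X\to Y$ in $\D$ comes from $\T_{2e}$. Every morphism $X\to Y$ in $\T_e$ which vanishes in $\D$ vanishes in $\T_{2e}$.
\end{lemma}

\begin{proof}
Let $K=R\ot(P\oplus U)\ot X$, viewed as a sub-bimodule of $R\ot X$ by \eqref{eq:std}. Put
\[
\mathbb{F}_lX=\mathrm{cone}(K\to R\ot X),\qquad
X^l=\mathrm{cone}\big(K/I^eK\to(R\ot X)/I^eK\big).
\]
There are quasi-isomorphisms $\mathbb{F}_lX\to X^l\to X$, and the kernel of the first lies in $I^e\cdot\mathbb{F}_lX$. We have $K/I^eK=B_e\ot(P\oplus U)\ot X$, and $(R\ot X)/I^eK$ is an extension of $X$ by this complex. So $X^l$ is bounded above with terms in $\C$. It is annihilated by $I^e$ on the right. It is annihilated by $I^{2e}$ on the left, because $I^e(R\ot X)\subset K$.

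Repeat the construction on the right, and put $X^\flat=(X^l)^r$. This is an object of $\T_{2e}$ with a quasi-isomorphism to $X$. Since $I^e$ annihilates $Y$ on both sides, we have equalities of complexes of bimodule maps
\[
\Hom^\bullet(X^\flat,Y)=\Hom^\bullet(\mathbb{F}_rX^l,Y)=\Hom^\bullet(\mathbb{F}_r\mathbb{F}_lX,Y).
\]
The bimodule $\mathbb{F}_r\mathbb{F}_lX$ is homotopically projective. Indeed, it is a finite iterated cone of bimodules $R\ot X'\ot R$, with $X'$ a bounded above complex over $\C$. Hence $\Hom_\D(X,Y)$ is the space of homotopy classes of maps $X^\flat\to Y$, which proves the first claim.

For the second claim, represent the morphism by a roof $X\leftarrow X_1\to Y$ in $\T_e$. If it vanishes in $\D$, then $X_1^\flat\to Y$ is null-homotopic.
\end{proof}

\subsection{Capturing the positive cohomology}

The point of the next lemma is that the bound $12c$ does not depend on $m$.

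\begin{lemma}\label{lem:capture}
Assume that \eqref{eq:uniform} holds in $\D$. Let $m\geq1$ and $\Gamma=I^m/I^{m+c}\subset B_{m+c}$. Then there are an object $Z$ of $\T_{12c}$ and a homomorphism of dg bimodules $f\colon Z\to\Gamma$ such that $H^j(Z)\to H^j(B_{m+c})$ is an isomorphism for all $j\geq1$.
\end{lemma}

\begin{proof}
\emph{Step 1: a solution in $\D$.} By \eqref{eq:uniform}, the inclusion $I^{m+c}\to I^m$ factors in $\D$ through a map $I^{m+c}\to\tau^{\leq0}I^m$. Let $Z_0$ be the cone of this map. The octahedral axiom gives a triangle
\begin{equation}\label{eq:Z0}
Z_0\overset{\varphi}{\longrightarrow}\Gamma\longrightarrow Q_m\longrightarrow Z_0[1],
\end{equation}
with $\varphi$ compatible with the connecting maps to $I^{m+c}[1]$. For $j\geq1$, the connecting maps identify both $H^j(Z_0)$ and $H^j(B_{m+c})$ with $H^{j+1}(I^{m+c})$. So $Z_0\to\Gamma\to B_{m+c}$ is an isomorphism on $H^j$ for $j\geq1$. By \eqref{eq:Z0}, the total cohomology of $Z_0$ is finite dimensional.

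\emph{Step 2: a bound for $Z_0$.} Call $Y\in\D$ \emph{$a$-small} if both maps $I^a\lot Y\to Y$ and $Y\lot I^a\to Y$ vanish. Since $I^a\lot I^b\cong I^{a+b}$, an extension of an $a$-small object and a $b$-small object is $(a+b)$-small. Clearly $\Gamma$ is $c$-small.

Put $L=\tau^{\leq0}I^c$. The composite $L\lot I^m\to I^m\to Q_m$ factors through $I^{m+c}\to I^m\to Q_m$, so it is zero. As $L\lot\tau^{\leq0}I^m\in\D^{\leq0}$, it follows from \eqref{eq:t} that $L\lot Q_m\to Q_m$ is zero. By \eqref{eq:uniform}, $I^{2c}\to I^c$ factors through $L$. The same argument applies on the right, so $Q_m$ is $2c$-small. Hence $Z_0$ is $a$-small for $a=3c$.

\emph{Step 3: $Z_0$ is a retract of an object of $\T_a$.} By Step 2 and the triangle $I^a\to T\to B_a$, the object $Z_0$ is a retract of $B_a\lot Z_0\lot B_a$.

Every finite dimensional $T$-bimodule has a resolution by bimodules $T\ot W\ot T$ with $W\in\C$. To see this, apply \eqref{eq:std} on both sides and then use projective resolutions in $\overline{\C}$. Taking cones, $Z_0$ is quasi-isomorphic to a bounded above complex $\mathbb{P}$ of such bimodules. Then
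\[
M=B_a\ot_T\mathbb{P}\ot_TB_a
\]
is an object of $\T_a$ which represents $B_a\lot Z_0\lot B_a$.

\emph{Step 4: splitting the idempotent.} Let $\varepsilon\in\mathrm{End}_\D(M)$ be the idempotent with image $Z_0$. By Lemma \ref{lem:strict}, both $\varepsilon$ and the composite $M\to Z_0\to\Gamma$ lift to $\T_{2a}$, and the lift of $\varepsilon$ becomes idempotent in $\T_{4a}=\T_{12c}$. Let $Z_1$ be its image in the idempotent completion of $\T_{12c}$, which is triangulated by \cite{BS}. In $\D$, the object $Z_1$ becomes $Z_0$.

The cone of $1-\varepsilon$ is $Z_1\oplus Z_1[1]$, so this object lies in $\T_{12c}$. If $Z_1\oplus Z_1[r]$ lies in $\T_{12c}$, then so does $Z_1\oplus Z_1[r+2]$. Indeed, it is the cone of the map
\[
Z_1[r]\oplus Z_1[r+1]\to Z_1\oplus Z_1[r]
\]
whose only non-zero component is the identity of $Z_1[r]$. Choose an odd $r$ so large that $Z_0[r]\in\D^{\leq0}$. The morphism
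\[
Z_1\oplus Z_1[r]\to Z_1\to M\to\Gamma
\]
lies in $\T_{12c}$, and its image in $\D$ is $(\varphi,0)$. Represent it by a roof, and let $f\colon Z\to\Gamma$ be the right leg of that roof.
\end{proof}

\subsection{The lifting theorem}

\begin{theorem}\label{thm:lift}
Let $\C$ be a rigid finitary category, $\fJ$ a tensor ideal of $\C$ and $A$ an algebra in $\C/\fJ$. Then there are an algebra $B$ in $\C$ and a homomorphism of algebras $\pi\colon\bar B\to A$ in $\C/\fJ$ which is split epic as a morphism of objects and has nilpotent kernel.
\end{theorem}

\begin{proof}
Assume first that we are in case (N) or (O), and form the tower of Section \ref{s3.3}. By Proposition \ref{prop:uniform} and Lemma \ref{lem:ghost}, condition \eqref{eq:uniform} holds in $\D$ for some $c$. Take $m=12c$ and $f\colon Z\to\Gamma$ as in Lemma \ref{lem:capture}.

Let $Z_+\subset Z$ be the part in degrees $\geq1$. It is a dg sub-bimodule, because $R$ lives in non-negative degrees. The map $H^j(Z_+)\to H^j(B_{m+c})$ is bijective for $j\geq2$ and surjective for $j=1$. Hence
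\[
E=\mathrm{cone}(Z_+\to B_{m+c})=B_{m+c}\oplus Z_+[1]
\]
is a bounded complex over $\C$ in non-negative degrees, with $H^j(E)=0$ for all $j\geq1$.

Give $E$ the product in which $B_{m+c}$ is a subalgebra and the bimodule $Z_+[1]$ is an ideal of square zero. The Leibniz rule needs checking only on the product of $Z_+[1]$ with itself. There it holds because the image of $f$ lies in $I^m/I^{m+c}$, which annihilates $Z$ on both sides. So $E$ is a dg algebra. Since $f$ lands in $\Gamma$, we have homomorphisms of dg algebras
\[
T\to E\to B_m\to S.
\]
Put $B=H^0(E)=\ker(E^0\to E^1)$, a subalgebra of $E^0$. A bounded complex of projectives which is exact in positive degrees splits in those degrees. Thus $B$ is a direct summand of $E^0$, and so $B\in\C$.

Since $m\geq c+1$, condition \eqref{eq:uniform} shows that $H^1(I^m)\to H^1(I)$ is zero. Hence so is the composite $H^0(B_m)\to S\to H^1(I)$. By exactness of $T\to S\to H^1(I)$, the image of $B\to S$ lies in that of $T\to S$. As $B$ is projective, $B\to S$ factors through $T\to S$ as a morphism in $\A$.

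By \eqref{eq:factor}, the algebra map $\bar B\to\bar S$ therefore equals $\lambda\pi$ for a unique algebra map $\pi\colon\bar B\to A$. The composite $\bar T\to\bar B\to A$ is the split epimorphism in \eqref{eq:factor}, so $\pi$ is split epic. Finally, the kernel of the split epimorphism $E^0\to S$ is a nilpotent ideal. Its reduction contains $\ker\pi$, which is thus nilpotent.

For general $\fJ$, let $\mathcal{O}$ consist of the objects whose identities lie in $\fJ$. Let $\fJ_1\subset\fJ$ be the ideal of morphisms which factor through $\mathcal{O}$. Then $\fJ/\fJ_1$ is a nilpotent ideal of $\C/\fJ_1$. Apply case (N) to $A$, then apply case (O) to the resulting algebra in $\C/\fJ_1$, and compose the two maps.
\end{proof}

\section{Transitive $2$-representations via algebra $1$-morphisms in $\cC$}\label{s5}

\subsection{The main result}

For an algebra $1$-morphism $B\in\cC(\mathtt{i},\mathtt{i})$, let $\Kl(B)$ be the finitary $2$-representation of $\cC$ on the summands of free right $B$-modules. Thus $\Kl(B)(\mathtt{j})$ is the idempotent completion of the Kleisli category, whose objects are the $\mathrm{F}\in\cC(\mathtt{i},\mathtt{j})$ and whose morphism spaces are $\Hom_{\cC}(\mathrm{F},\mathrm{G}B)$.

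\begin{theorem}\label{thm:main}
Let $\cC$ be a weakly fiat $2$-category, $\bM$ a transitive $2$-representation of $\cC$ and $0\neq N\in\bM(\mathtt{i})$.
\begin{enumerate}[$($i$)$]
\item There are an algebra $1$-morphism $B\in\cC(\mathtt{i},\mathtt{i})$ and an epimorphism of algebra $1$-morphisms $B\to A_N$ in $\overline{\cC}$.
\item For any such $B$, the $2$-representation $\bM$ is equivalent to the quotient of $\Kl(B)$ by an ideal.
\item If $\cC(\mathtt{i},\mathtt{i})$ is pivotal, then $B$ can be chosen to be Frobenius.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\C=\cC(\mathtt{i},\mathtt{i})$. Let $\widehat{\bM}=\bM/\mathbf{I}$ be the simple transitive quotient of $\bM$, and let $\widehat{A}$ be the algebra attached to the image of $N$ in it. The ideal $\mathbf{I}$ is nilpotent. So $\widehat{A}=A_N/\mathfrak{r}$, where the ideal $\mathfrak{r}(\mathrm{F})=\mathbf{I}(\mathrm{F}N,N)$ satisfies $\mathfrak{r}^r=0$ for some $r$.

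By Lemma \ref{lem:simple}, $\widehat{A}$ is an algebra in $\C/\fJ$, where $\fJ$ is the restriction of $\ann(\widehat{\bM})$ to $\C$. Theorem \ref{thm:lift} gives an algebra $B'$ in $\C$ and a split epimorphism of algebras $\bar B'\to\widehat{A}$ in $\C/\fJ$. Viewing $\widehat{A}$ as a presheaf on $\C$, we get an epimorphism of algebras $B'\to\widehat{A}$ in $\overline{\C}$.

Choose a projective cover $P'\to A_N$. By projectivity, there are morphisms $P'\to B'$ and $B'\to A_N$ in $\overline{\C}$ over $\widehat{A}$. The tensor algebra $T'$ of $B'\oplus P'$ therefore has epimorphisms of algebras to $B'$ and to $A_N$ which agree in $\widehat{A}$. The kernel $I'$ of the first is mapped into $\mathfrak{r}$ by the second. Hence $B=T'/(I')^r$ surjects onto $A_N$, and $B\in\C$ by Lemma \ref{lem:powers}. This proves (i).

The maps $\Hom(\mathrm{F},\mathrm{G}B)\to\Hom(\mathrm{F},\mathrm{G}A_N)\cong\Hom(\mathrm{F}N,\mathrm{G}N)$ are surjective. They define a full morphism of $2$-representations $\Kl(B)\to\bM$. It is essentially surjective, because $\bM$ is transitive and idempotents lift along surjections of finite dimensional algebras. This proves (ii).

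In the pivotal case, $B^\vee$ is a $B$-bimodule, and the square-zero extension $B\oplus B^\vee$ surjects onto $B$. Consider the form $B\oplus B^\vee\to B^\vee\to\one$ dual to the unit of $B$. Its composite with the product is the sum of the two evaluation pairings, which is non-degenerate. So $B\oplus B^\vee$ is Frobenius, proving (iii).
\end{proof}

\subsection{Two consequences}

Taking adjoints in Theorem \ref{thm:main}(i) gives the following.

\begin{corollary}
The coalgebra $1$-morphism $A^N$ of \cite[Theorem 4.7]{MMMT} is a subcoalgebra of a coalgebra $1$-morphism in $\cC$.
\end{corollary}

A simple transitive $2$-representation is determined by its apex and a suitable $B$.

\begin{corollary}
Let $\bM$ be a simple transitive $2$-representation of a weakly fiat $2$-category $\cC$, with apex $\J$. Then there is an algebra $1$-morphism $B$ in $\cC$ such that $\bM$ is the unique simple transitive quotient of $\Kl(B)$ with apex $\J$.
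\end{corollary}

\begin{proof}
Take $B=B'$ in the proof above, and let $\bM'$ be another such quotient. For $\mathrm{F}\in\J$, the ring $\mathrm{End}(\mathrm{F})$ is local, so $\id_{\mathrm{F}}\notin\ann(\bM)+\ann(\bM')$. By Lemma \ref{lem:simple}, the two annihilators coincide. Thus $\bM'$ is a quotient of $\Kl(\bar B)$. The kernel of $\Kl(\bar B)\to\bM$ is nilpotent, since $\ker\pi$ is. Its image in $\bM'$ is therefore zero, and $\bM'\simeq\bM$.
\end{proof}

\section{The thickening is necessary}\label{s6}

Say that a simple transitive $2$-representation $\bM$ \emph{lifts} if, for some $N\neq0$, the algebra $A_N$ is isomorphic to the image in $\cC/\ann(\bM)$ of an algebra $1$-morphism in $\cC$.

\begin{theorem}\label{thm:sharp}
Over every algebraically closed field, there is a fiat $2$-category with a simple transitive $2$-representation which does not lift. If $\mathrm{char}\,\kk\neq3$, the example can be chosen such that all $A_N$ are separable in $\cC/\ann(\bM)$.
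\end{theorem}

In both examples below, $\cC$ has one object, $\cC/\ann(\bM)$ is the category of $\mathbb{Z}/n$-graded vector spaces, and $\bM$ has rank one. So $A_N$ is a matrix algebra over $\kk[\mathbb{Z}/n]$. If $B$ lifts $A_N$, then a corner of $B$, cut out by an idempotent in $\Hom(\one,B)$, lifts $\kk[\mathbb{Z}/n]$. It therefore suffices to show that $\kk[\mathbb{Z}/n]$ does not lift.

\subsection{Positive characteristic}

Let $\mathrm{char}\,\kk=p$, and let $\omega$ be a normalized cocycle with non-zero class in $H^3(\mathbb{Z}/p,\kk)$. Let $\cC$ be the category of $\mathbb{Z}/p$-graded free $\kk[\epsilon]/(\epsilon^2)$-modules of finite rank, with associator $1+\epsilon\omega$. Let $\bM$ be given by reducing modulo $\epsilon$ and forgetting the grading. The structure constants of a lift of $\kk[\mathbb{Z}/p]$ would be units, and would exhibit $1+\epsilon\omega$ as a coboundary. Then $\omega$ would be a coboundary, a contradiction.

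\subsection{A preprojective algebra}

Let $\mathrm{char}\,\kk\neq3$. Let $\Pi$ be the preprojective algebra of type $D_4$, with central vertex $0$ and arrows $a_i,a_i^*$ for $i=1,2,3$. Writing $x_i=a_ia_i^*\in e_0\Pi e_0$, the relations are $a_i^*a_i=0$ and $x_1+x_2+x_3=0$. Grade $\Pi$ by $\deg a_i=0$ and $\deg a_i^*=1$.

The algebra $\Lambda=e_0\Pi e_0$ is the exterior algebra on $x_1,x_2$. For $i\neq0$, both $e_0\Pi e_i$ and $e_i\Pi e_0$ are isomorphic to $\Lambda/(x_i)$ as $\Lambda$-modules. The algebra $\Pi$ is self-injective, with Nakayama automorphism $(-1)^{\deg}$.

Let $\Omega=\ker(\Pi\ot_\kk\Pi\to\Pi)$, and write $\Omega^j$ for its tensor powers over $\Pi$. By Schofield's resolution, see \cite[Section 4]{BBK}, $\Omega^3$ is stably isomorphic to the Nakayama twist of $\Pi$ with degrees shifted by $3$. So there is a bimodule map $\sigma\colon\Omega^6\to\Pi$ of degree $-6$ which is a stable isomorphism. Its stable class is unique up to a scalar, since the centre of $\Pi$ in degree $0$ is $\kk$.

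From now on, gradings are taken modulo $2$ and all homomorphisms are even. Let $\cC$ be the additive closure of $\Pi$, $\Omega^2$, $\Omega^4$ and the projective graded bimodules. It is closed under $\ot_\Pi$ and duals. It is pivotal, because the twist by $(-1)^{\deg}$ on both sides is monoidally isomorphic to the identity. Modulo projective bimodules, it has three indecomposable objects, and they are invertible. They are distinct, since $\Omega^2$ does not stably fix the simple module at $0$. In particular, the radical of this stable category is a tensor ideal.

For $s\in\kk\setminus\{0,-1\}$, put $\ell_s=sx_1-x_2$ and $Z_s=\Pi e_0/\Pi\ell_s$. Right multiplication by $\ell_s$ on $\Pi e_0$ has kernel equal to its image. So $\Omega^2\ot_\Pi Z_s\cong Z_s$ stably. Moreover, $Z_s$ is not projective and $\mathrm{End}(Z_s)=\kk$. Hence $\mathrm{add}(Z_s)$, taken in the stable module category, is a simple transitive $2$-representation of rank one. By Lemma \ref{lem:simple}, it annihilates the radical of the stable category of $\cC$. Let $\bM$ be any one of these $2$-representations. Then $\cC/\ann(\bM)$ is as stated above, with $n=3$.

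\subsection{A homology functor}

Let $O$ be a commutative $\kk$-algebra with elements $\alpha,\beta$ such that $\alpha\beta(\alpha+\beta)$ is invertible. Put $\ell=\alpha x_1-\beta x_2$. For a graded $\Pi\ot O$-module $Y$, let
\[
H(Y)=H^0(Y)\oplus H^1(Y)
\]
be the homology of $\ell$ on $e_0Y$. For a $\Pi$-module $Y$, write $H(Y)$ for $H(Y\ot O)$.

Short exact sequences give six-term exact sequences, and $H$ vanishes on modules $\Pi e_i\ot_\kk Y$. Two connecting maps thus give a natural even isomorphism
\begin{equation}\label{eq:period}
H(Y)\cong H(\Omega^2\ot_\Pi Y).
\end{equation}
It commutes with connecting maps, since the two signs cancel.

\begin{lemma}\label{lem:g}
The composite $H(Y)\cong H(\Omega^6\ot_\Pi Y)\xrightarrow{\sigma}H(Y)$ is multiplication by $g=\kappa\cdot(\alpha\beta(\alpha+\beta))^{\pm2}$, where $\kappa\in\kk^\times$ and the sign are independent of $Y$ and $O$.
\end{lemma}

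\begin{proof}
By naturality, we may take $O=\kk[\alpha,\beta][(\alpha\beta(\alpha+\beta))^{-1}]$. Let $Z$ be the quotient of $\Pi e_0\ot O$ by the submodule generated by $\ell$. Then $H^0(Z)=O$, and every even class in any $H(Y)$ is the image of $1$ under a homomorphism $Z\to Y$. Shifting the parity treats odd classes. So our map is multiplication by an element $g\in O$ which is independent of $Y$. It is a unit, so $g=\kappa\alpha^{n_1}\beta^{n_2}(\alpha+\beta)^{n_3}$.

The group $S_3\times\kk^\times$ acts on $\Pi$ by permuting the arms and scaling the $a_i^*$. Let it act on $O$ so as to fix $\ell$. Then $S_3$ permutes the three factors of $\alpha\beta(\alpha+\beta)$ up to signs. The stable class of $\sigma$, and hence $g$, is semi-invariant, of weight $\pm6$ for $\kk^\times$. Thus $n_1=n_2=n_3=\pm2$.
\end{proof}

Now take $O=\kk[t,(t(t+1))^{-1}]$, $\alpha=t$ and $\beta=1$. The ring
\[
O'=O[v]/(v^3-g)\cong O[w]/(w^3-t(t+1))
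\]
is the coordinate ring of a smooth plane cubic with three points removed. The group of $\kk$-points of an elliptic curve is not finitely generated, as its torsion subgroup is infinite. So the classes of the points of $\mathrm{Spec}\,O'$ generate a subgroup of the Grothendieck group $K_0(O'\text{-}\mathrm{mod})\cong\mathbb{Z}\oplus\mathrm{Cl}(O')$ which is not finitely generated.

\subsection{The obstruction}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
It remains to treat the second example. Suppose that $B$ lifts $\kk[\mathbb{Z}/3]$. Then $B$ is a finite dimensional graded algebra with a homomorphism $\Pi\to B$. There is a bimodule map $u\colon\Omega^2\to B$ such that
\begin{equation}\label{eq:basis}
(1,u,u^2)\colon\Pi\oplus\Omega^2\oplus\Omega^4\to B
\end{equation}
is a stable isomorphism. We have $u^3=b\circ\sigma$ stably, where $b=b_0+b_1$ in the algebra of stable maps $\Pi\to B$, with $b_0\in\kk^\times$ and $b_1$ radical and nilpotent.

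Let $Y$ be a finite dimensional graded $B$-module. By \eqref{eq:period}, $u$ induces an even $O$-linear operator $u_Y$ on $H(Y)$. It is natural in $Y$ and commutes with connecting maps. Likewise $b$ induces an operator $b_Y$. By naturality of \eqref{eq:period} and Lemma \ref{lem:g}, we have $u_Y^3=g\,b_Y$. In particular, $u_Y$ and $b_Y$ commute.

As $\mathrm{char}\,\kk\neq3$, there is a polynomial $q$ with $q(b)^3b=1$. Letting $v$ act by $u_Y\,q(b_Y)$ makes $H(Y)$ a finitely generated $O'$-module. The six-term sequences are $O'$-linear, so
\[
\delta(Y)=[H^0(Y)]-[H^1(Y)]\in K_0(O'\text{-}\mathrm{mod})
\]
is additive on short exact sequences. Since $B$ has only finitely many simple graded modules, the values of $\delta$ lie in a finitely generated subgroup.

Now let $s\in\kk\setminus\{0,-1\}$. The space $e_0Z_s$ has a basis $z,x_1z$, and $\ell z=(t-s)x_1z$. So $H(Z_s)=O/(t-s)$, in odd degree. Put $Y=B\ot_\Pi Z_s$, and let $h\in H(Y)$ be the image of a generator of $H(Z_s)$. By \eqref{eq:basis}, the elements $h,u_Yh,u_Y^2h$ form a $\kk$-basis of $H(Y)$. The map $b_1\ot Z_s$ is stably zero, so $b_Y$ is the scalar $b_0$. Hence $H(Y)\cong O'/(t-s)$, in odd degree. This is the sum of the residue fields of the three points over $s$, which are the eigenlines of $u_Y$.

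Choose a stable isomorphism $Z_s\to\Omega^2\ot_\Pi Z_s$ and compose it with $u\ot Z_s$. The result extends to a $B$-linear endomorphism $\theta$ of $Y$. On $H(Y)$, it commutes with $u_Y$ and sends $h$ to a non-zero multiple of $u_Yh$. So it acts as a non-zero multiple of $u_Y$.

The generalized eigenspaces of $\theta$ are graded $B$-modules. For each point $P$ over $s$, one of them has homology equal to the residue field of $P$, in odd degree. Therefore $-[P]$ is a value of $\delta$ for every point $P$ of $\mathrm{Spec}\,O'$. This contradicts finite generation.
\end{proof}

\subsection{Some concluding remarks}

\begin{remark}
Theorem \ref{thm:main} applies to ungraded Soergel bimodules over the coinvariant algebra of any finite Coxeter group, and to every apex. For dihedral groups, \cite[Section 7]{MMMT} constructs algebra $1$-morphisms of types ADE in the small quotient. We obtain Frobenius $1$-morphisms for the corresponding simple transitive $2$-representations in the full $2$-category. They are in general much larger, and our method does not decide whether a prescribed Soergel bimodule carries an algebra structure.
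\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:main}(i) works for every algebra in $\overline{\C}$ which is a nilpotent extension of an algebra in some quotient $\C/\fJ$. This covers all transitive $2$-representations, which is the generality of the question in \cite{MMMT}. We do not know whether every algebra in $\overline{\C}$ is a quotient of an algebra in $\C$.
\end{remark}

\begin{thebibliography}{MMMTZ}

\bibitem[BS]{BS} P.~Balmer, M.~Schlichting. Idempotent completion of triangulated categories. J. Algebra \textbf{236} (2001), 819--834.

\bibitem[BBK]{BBK} S.~Brenner, M.~Butler, A.~King. Periodic algebras which are almost Koszul. Algebr. Represent. Theory \textbf{5} (2002), 331--367.

\bibitem[Ch]{Ch} J.~D.~Christensen. Ideals in triangulated categories: phantoms, ghosts and skeleta. Adv. Math. \textbf{136} (1998), 284--339.

\bibitem[CSZ]{CSZ} K.~Coulembier, M.~Stroi\'nski, T.~Zorman. Simple algebras and exact module categories. arXiv:2501.06629.

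\bibitem[CQ]{CQ} J.~Cuntz, D.~Quillen. Algebra extensions and nonsingularity. J. Amer. Math. Soc. \textbf{8} (1995), 251--289.

\bibitem[DS]{DS} T.~D\'ecoppet, M.~Stroi\'nski. Finite pre-tensor categories that are Morita equivalent to finite tensor categories. arXiv:2604.10753.

\bibitem[Ef]{Ef} A.~Efimov. Wall finiteness obstruction for DG categories. Preprint, 2023.

\bibitem[GL]{GL} W.~Geigle, H.~Lenzing. A class of weighted projective curves arising in representation theory of finite dimensional algebras. Lecture Notes in Math. \textbf{1273} (1987), 265--297.

\bibitem[MMMT]{MMMT} M.~Mackaay, V.~Mazorchuk, V.~Miemietz, D.~Tubbenhauer. Simple transitive $2$-representations via (co)algebra $1$-morphisms. Indiana Univ. Math. J. \textbf{68} (2019), 1--33. arXiv:1612.06325.

\bibitem[MMMTZ]{MMMTZ} M.~Mackaay, V.~Mazorchuk, V.~Miemietz, D.~Tubbenhauer, X.~Zhang. Finitary birepresentations of finitary bicategories. Forum Math. \textbf{33} (2021), 1261--1320. arXiv:2008.01658.

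\bibitem[MMV]{MMV} M.~Mackaay, V.~Miemietz, P.~Vaz. Almost finitary birepresentation theory and applications to affine Soergel bimodules. arXiv:2604.20604.

\bibitem[Ma]{Ma} A.~Mathew. The Galois group of a stable homotopy theory. Adv. Math. \textbf{291} (2016), 403--541.

\bibitem[MM1]{MM1} V.~Mazorchuk, V.~Miemietz. Cell $2$-representations of finitary $2$-categories. Compos. Math. \textbf{147} (2011), 1519--1545.

\bibitem[MM2]{MM5} V.~Mazorchuk, V.~Miemietz. Transitive $2$-representations of finitary $2$-categories. Trans. Amer. Math. Soc. \textbf{368} (2016), 7623--7644.

\bibitem[Os]{Os} V.~Ostrik. Module categories, weak Hopf algebras and modular invariants. Transform. Groups \textbf{8} (2003), 177--206.

\bibitem[SZ]{SZ} M.~Stroi\'nski, T.~Zorman. Reconstruction of module categories in the infinite and non-rigid settings. Preprint, 2024.

\bibitem[Th]{Th} R.~Thomason. The classification of triangulated subcategories. Compositio Math. \textbf{105} (1997), 1--27.

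\end{thebibliography}

\end{document}
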